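\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\numberwithin{equation}{section}
\def\VB{{\rm VB}} \def\VP{{\rm VP}} \def\KB{{\rm KB}}
\def\PMod{{\rm PMod}} \def\Min{{\rm Min}} \def\SSS{\mathfrak S}
\def\Z{\mathbb Z} \def\R{\mathbb R}
\def\SS{\mathcal S} \def\XX{\mathcal X} \def\YY{\mathcal Y}

\title{Virtual braids and non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\VB_n$ be the virtual braid group on $n$ strands, and let $\VP_n$ and $\KB_n$ be the kernels of its two standard projections onto the symmetric group. We prove that each of these three groups acts properly and cocompactly on a CAT(0) space if and only if $n\le 3$. As a corollary, for $n\ge 4$, no compact classifying space of the virtual pure braid group $\VP_n$ carries a locally CAT(0) metric.
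\end{abstract}

\maketitle

\section{Introduction}

Deciding which of the groups related to braids are CAT(0) is an old problem. The braid group $B_n$ is CAT(0) for $n=4$ by Brady \cite{Br}, for $n=5$ by Brady--McCammond \cite{BM}, for $n=6$ by Haettel--Kielak--Schwer \cite{HKS}, and for $n=7$ by Jeong \cite{Je}. The same was conjectured for all Artin groups, until a recent preprint of OpenAI \cite{OA} gave a counterexample with $116$ generators.

Kauffman's virtual braid group $\VB_n$ \cite{Ka} has two distinguished subgroups of index $n!$, the virtual pure braid group $\VP_n$ and an Artin group $\KB_n$. The question of their curvature came up early. Bartholdi--Enriquez--Etingof--Rains \cite{BEER} built a finite complex with fundamental group $\VP_n$ and asserted that it is locally CAT(0). This assertion turned out to be wrong, although the complex is aspherical (see Gavazzi \cite{Ga}). Godelle--Paris \cite{GP} made $\KB_n$ act on a CAT(0) cube complex, but with infinite stabilizers. Complexes for virtual Artin groups have lately been studied by Gavazzi--Martin \cite{GM} and G\'alvez Mateos--Paris \cite{GaP}. To our knowledge it remained open, for every $n\ge4$, whether any of the three groups acts properly and cocompactly on some CAT(0) space.

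This paper answers the question. We show that
\begin{itemize}
\item[(1)] $\VP_n$ is CAT(0) if and only if $n\le3$,
\item[(2)] $\KB_n$ is CAT(0) if and only if $n\le3$,
\item[(3)] $\VB_n$ is CAT(0) if and only if $n\le3$.
\end{itemize}
No assumption is made on the dimension of the space, and in (1) and (2) the action need not extend to $\VB_n$.

The starting idea is taken from Bellingeri--Paris \cite{BP}. They classify homomorphisms between virtual braid groups by writing $\VB_n=\KB_n\rtimes\SSS_n$ and computing fixed subgroups in $\KB_n$ from its many decompositions as an amalgamated product. We use the same decompositions to compute centralizers of elements of infinite order, and the action of $\SSS_n$ to locate in $\VP_n$ the pure mapping class group of a sphere with six punctures. These centralizers force two Dehn twists to translate in orthogonal directions. The orthogonality then spreads to other twists, until it contradicts an inequality for the sphere with five punctures.

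The geometric tools also have a history. Translation lengths of commuting Dehn twists were used as an obstruction by Kapovich--Leeb \cite{KL}, and cocompactness of centralizers goes back to Ruane \cite{Ru}. Sums of angles around a cycle of flats appear in dimension two in Brady--Crisp \cite{BC} and Crisp--Paoluzzi \cite{CP}. The closest work is \cite{OA}, which combines these three tools in arbitrary dimension. Its argument uses braid groups on $40$ strands and the conjugacy of their generators. In $\VP_n$ the twists fall into many conjugacy classes, and their lengths are independent unknowns. The inequalities of Section \ref{sec4} are designed for that situation. We do not know whether, for $n\ge4$, some other finite index subgroup of $\VB_n$ is CAT(0).

Section \ref{sec2} contains the definitions and the statements. Section \ref{sec3} collects lemmas on CAT(0) spaces and two trigonometric inequalities. The sphere with five punctures is treated in Section \ref{sec4}, the centralizers are computed in Section \ref{sec5}, and the main theorem is proved in Section \ref{sec6}.

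\section{Definitions and statements}\label{sec2}

The group $\VB_n$ is generated by $\sigma_1,\dots,\sigma_{n-1},\tau_1,\dots,\tau_{n-1}$. The $\sigma_i$ satisfy the braid relations, the $\tau_i$ satisfy the relations of the transpositions $(i,i+1)$ in $\SSS_n$, and
\[
\tau_i\sigma_j=\sigma_j\tau_i\ \text{ for }|i-j|\ge2,\qquad
\tau_i\tau_j\sigma_i=\sigma_j\tau_i\tau_j\ \text{ for }|i-j|=1.
\]
We identify $\SSS_n$ with the subgroup generated by the $\tau_i$. There are two retractions $\pi_P,\pi_K:\VB_n\to\SSS_n$, given by $\pi_P(\sigma_i)=\tau_i$ and $\pi_K(\sigma_i)=1$. Their kernels are $\VP_n$ and $\KB_n$, respectively.

An action is \emph{geometric} if it is isometric, proper and cocompact. A group is \emph{CAT(0)} if it acts geometrically on a proper CAT(0) space. This property passes to subgroups of finite index. Our main result is proved in Section \ref{sec6}.

\begin{thm}\label{main}
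Let $n\ge1$ and let $G$ be one of the groups $\VB_n$, $\VP_n$, $\KB_n$. Then $G$ is CAT(0) if and only if $n\le3$.
\end{thm}

\begin{corl}
Let $n\ge4$. No compact locally CAT(0) geodesic space has fundamental group $\VP_n$. In particular, this applies to every space homotopy equivalent to the complex of \cite{BEER}.
\end{corl}

\begin{proof}
By the Cartan--Hadamard theorem, the universal cover of such a space would be a proper CAT(0) space with a geometric action of $\VP_n$.
\end{proof}

Given a geometric action on a CAT(0) space, we write $|g|$ for the translation length of $g$. For commuting elements $g,h$ we set
\[
\langle g,h\rangle=\tfrac12\big(|gh|^2-|g|^2-|h|^2\big),
\]
and we call $g$ and $h$ \emph{orthogonal} if $\langle g,h\rangle=0$.

Let $\Sigma_P$ be a sphere with a finite set $P$ of punctures, and let $\PMod(\Sigma_P)$ be its group of orientation preserving mapping classes fixing each puncture. Curves are simple, closed, essential, and taken up to isotopy. The right Dehn twist about $\gamma$ is denoted by $T_\gamma$. A curve has \emph{type} $U\subset P$ if it separates $U$ from $P\setminus U$. The orbit of a pair of disjoint curves under $\PMod(\Sigma_P)$ is determined by their types. So, when this group acts, we may write $|T_U|$ and $\langle T_U,T_V\rangle$, the latter being computed on disjoint curves of types $U$ and $V$. We abbreviate $\{a,b\}$ to $ab$. For mapping class groups, and in particular for the lantern relation, we refer to Farb--Margalit \cite{FM}.

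The obstruction behind Theorem \ref{main} is proved in Section \ref{sec4}.

\begin{thm}\label{five}
Let $P=\{1,2,3,4,5\}$, and let $\PMod(\Sigma_P)$ act geometrically on a proper CAT(0) space. Then neither of the following holds.
\begin{itemize}
\item[(1)] $\langle T_{12},T_{34}\rangle=\langle T_{13},T_{24}\rangle=\langle T_{14},T_{23}\rangle=0$.
\item[(2)] $\langle T_{i4},T_{j5}\rangle=0$ for all distinct $i,j\in\{1,2,3\}$.
\end{itemize}
\end{thm}

\section{Preliminaries}\label{sec3}

Let $G$ act geometrically on a proper CAT(0) space $X$. Centralizers are denoted by $Z_G(\cdot)$. We use the following facts from Bridson--Haefliger \cite[Chapters II.1, II.6, II.7, II.9 and III.H]{BH}.

\begin{itemize}
\item[(A)] An element $g$ of infinite order has an axis. Let $g^+\in\partial X$ be its attracting end. The pairing is invariant under conjugation, bilinear on abelian subgroups, and positive definite on free abelian subgroups. If $g,h$ commute and have infinite order, then $\langle g,h\rangle=|g|\,|h|\cos\angle(g^+,h^+)$.

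\item[(B)] If $z$ has infinite order, the union of its axes splits as $\Min(z)=X_z\times\R$. The group $Z_G(z)$ preserves this splitting, and $g\in Z_G(z)$ translates the factor $\R$ by $\langle g,z\rangle/|z|$. Hence $\langle\cdot,z\rangle$ is a homomorphism on $Z_G(z)$, and the pairing for the action on $X_z$ is
\[
\langle g,h\rangle_z=\langle g,h\rangle-\langle g,z\rangle\langle h,z\rangle/|z|^2 .
\]

\item[(C)] The boundary $\partial X$ with the angular metric is CAT(1), so its closed local geodesics have length at least $2\pi$. The boundary of a closed convex subset embeds isometrically in $\partial X$. If this subset is Gromov hyperbolic, any two distinct points of its boundary are joined by a geodesic line, and so are at angle $\pi$.
\end{itemize}

We call a subgroup of $G$ \emph{convex} if it preserves, and acts cocompactly on, a non-empty closed convex subset of $X$. It then acts geometrically on this subset, with the same translation lengths. Finite index subgroups of convex subgroups are convex.

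\begin{lem}\label{convex}
\begin{itemize}
\item[(1)] If $H$ is convex and $F\subset G$ is finite, then $Z_H(F)$ is convex.
\item[(2)] If $z$ has infinite order, then $Z_G(z)/\langle z\rangle$ acts geometrically on $X_z$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $H$ preserve the closed convex set $C=HB$, with $B$ compact. For $r$ large, the set $D=\{x\in C\mid d(x,fx)\le r\text{ for all }f\in F\}$ is non-empty, closed, convex and invariant under $Z_H(F)$. If $h\in H$ and $hB$ meets $D$, then each $h^{-1}fh$ moves a point of $B$ by at most $r$. By properness there are finitely many possibilities for the family $(h^{-1}fh)_{f\in F}$. So these elements $h$ lie in finitely many cosets $Z_H(F)h$, and $Z_H(F)$ acts cocompactly on $D$.

(2) For $C=X$, $F=\{z\}$ and $r=|z|$ we have $D=\Min(z)$, which gives cocompactness. Properness holds because every element of $Z_G(z)$, multiplied by a suitable power of $z$, translates $\R$ by at most $|z|$.
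\end{proof}

\begin{lem}\label{orth}
Let $H$ be a convex subgroup, let $g\in G$ commute with every element of $H$, and let $h\in H$.
\begin{itemize}
\item[(1)] If $H$ is free and non-abelian, then $\langle g,h\rangle=0$.
\item[(2)] If $z\in H$ is central of infinite order and $H/\langle z\rangle$ is free and non-abelian, then $\langle g,h\rangle_z=0$.
\end{itemize}
\end{lem}

\begin{proof}
(1) We may assume that $g$ and $h$ have infinite order. Let $k$ be a conjugate of $h$ in $H$ which does not commute with $h$. The group $H$ acts geometrically on a hyperbolic convex subset, so $\angle(h^+,k^+)=\pi$. By conjugation invariance $\angle(g^+,h^+)=\angle(g^+,k^+)$, so this angle is at least $\pi/2$. Thus $\langle g,h\rangle\le0$. Replacing $g$ with $g^{-1}$ gives the opposite inequality.

(2) If $H$ acts cocompactly on the closed convex set $C$, then $H/\langle z\rangle$ acts cocompactly on the closed convex subset $C_z$ of $X_z$. Apply (1) to the action of $Z_G(z)/\langle z\rangle$ on $X_z$.
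\end{proof}

The next two lemmas are elementary. For $a,b,c\in[0,\pi/2)$ with $a+b+c\le\pi/2$ we set
\[
\lambda(a;b,c)=\frac{\sin(a+b)\sin(a+c)}{\cos(b-c)},
\quad\text{so that}\quad
1-\lambda(a;b,c)=\frac{\cos(a+b)\cos(a+c)}{\cos(b-c)} .
\]

\begin{lem}\label{trig1}
Let
\[
Q(a,b,c)=\frac{\sin^2a}{\lambda(a;b,c)}+\frac{\sin^2b}{\lambda(b;c,a)}+\frac{\sin^2c}{\lambda(c;a,b)},
\]
where a term with zero numerator is omitted. Then $Q(a,b,c)\le1$. If $abc\ne0$ and $Q(a,b,c)=1$, then $a+b+c=\pi/2$.
\end{lem}

\begin{proof}
If at most one angle is non-zero, then $Q$ equals $0$ or $1$. Otherwise let $\Pi=\sin(a+b)\sin(b+c)\sin(c+a)>0$, and let $p,q,r$ be the tangents of $a,b,c$. Since $\cos(b-c)\sin(b+c)=\sin b\cos b+\sin c\cos c$, we have
\begin{align*}
\frac{(1-Q)\,\Pi}{(\cos a\cos b\cos c)^2}
&=(p+q)(q+r)(r+p)-\sum_{\rm cyclic}p^2\big(q(1+r^2)+r(1+q^2)\big)\\
&=2pqr(1-pq-qr-rp).
\end{align*}
Hence $(1-Q)\,\Pi=2\sin a\sin b\sin c\,\cos(a+b+c)$.
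\end{proof}

For $0\le u\le y<\pi/2$ we set $\varphi(y)=(1-\cos u\cos y)/\sin y$, with $\varphi(0)=0$ if $u=0$.

\begin{lem}\label{trig2}
Let $0<m<\pi/2$ and $0\le u\le m$. Let $y_1,y_2,y_3\in[u,m]$ satisfy $y_1+y_2+y_3\le\pi+u$. Then
\[
\varphi(y_1)+\varphi(y_2)+\varphi(y_3)\le\sin u+2\sin m .
\]
\end{lem}

\begin{proof}
We have $\varphi(y)=\sin^2\frac u2\cot\frac y2+\cos^2\frac u2\tan\frac y2$, so $\varphi$ is convex and increasing on $[u,m]$. Therefore the sum is at most $2\varphi(m)+\varphi(y)$, where $y=\min(m,\pi+u-2m)$. Also
\[
\varphi(y)=\sin u+\frac{1-\cos(y-u)}{\sin y},\qquad
\varphi(m)=\sin m-\cot m\,(\cos u-\cos m).
\]
So it suffices to prove
\begin{equation}\label{eqtrig}
\frac{1-\cos(y-u)}{\sin y}\le2\cot m\,(\cos u-\cos m).
\end{equation}

Suppose that $3m\le\pi+u$, so that $y=m$. Then \eqref{eqtrig} follows from
\[
\sin\tfrac{m-u}2\le2\cos m\,\sin\tfrac{m+u}2 .
\]
If $m\le\pi/3$, this holds because $2\cos m\ge1$. If $m\ge\pi/3$, it holds because $2\sin\frac{m+u}2\ge1$ and $\frac{m-u}2\le\frac\pi2-m$.

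Suppose that $0\le u\le3m-\pi$. Then \eqref{eqtrig} reads
\[
\sin m\cos m\le\sin(2m-u)\,(\cos u-\cos m).
\]
Both factors on the right are positive concave functions of $u\in[0,3m-\pi]$. Their product is log-concave, so it is smallest at an endpoint. At $u=0$ the inequality holds because $\cos m\le1/2$. The endpoint $u=3m-\pi$ belongs to the previous case.
\end{proof}

\section{The sphere with five punctures}\label{sec4}

In this section $P=\{1,\dots,5\}$ and $\Lambda=\PMod(\Sigma_P)$ acts geometrically on $X$. The types of curves are the ten pairs in $P$. Joining disjoint pairs by an edge gives the Petersen graph. For each vertex $p$ we set $L_p=|T_p|>0$. For each edge $\{p,q\}$ we define $x(p,q)\in(-\pi/2,\pi/2)$ by
\[
\langle T_p,T_q\rangle=L_pL_q\sin x(p,q).
\]

\begin{lem}\label{petersen}
\begin{itemize}
\item[(1)] For each vertex $p$ we have $L_p=\sum_qL_q\sin x(p,q)$, where $q$ runs over the three neighbors of $p$.
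\item[(2)] For each vertex $p$ we have $\sum_q|x(p,q)|\le\pi/2$.
\item[(3)] If $x$ vanishes on one edge of a $5$-cycle, then the sum of $|x|$ over the cycle is at most $\pi/2$.
\end{itemize}
\end{lem}

\begin{proof}
By the lantern relation, a twist $T_\gamma$ of type $p$ is a product of three twists commuting with it, whose types are the neighbors of $p$. Applying the homomorphism $\langle\cdot,T_\gamma\rangle$ gives (1).

Let $(\gamma_i)_{i\in\Z/k\Z}$ be curves such that $\gamma_i$ and $\gamma_{i+1}$ are distinct and disjoint, and $\gamma_{i-1}\ne\gamma_{i+1}$. Choose signs $\varepsilon_i=\pm1$, and let $\xi_i$ be the attracting end of $T_{\gamma_i}^{\varepsilon_i}$. Let $x_i$ be the value of $x$ on the types of $\gamma_i$ and $\gamma_{i+1}$. Then $\angle(\xi_i,\xi_{i+1})=\pi/2-\varepsilon_i\varepsilon_{i+1}x_i\in(0,\pi)$. Join consecutive points $\xi_i$ by geodesics in $\partial X$.

We claim that the resulting loop is a local geodesic. Let $z=T_{\gamma_i}$. The group $Z_\Lambda(z)/\langle z\rangle$ is the pure mapping class group of a sphere with four punctures, which is free of rank two. By Lemma \ref{convex}, $X_z$ is hyperbolic. The twists about $\gamma_{i-1}$ and $\gamma_{i+1}$ do not commute in this free group. So the attracting ends of $T_{\gamma_{i-1}}^{\varepsilon_{i-1}}$ and $T_{\gamma_{i+1}}^{\varepsilon_{i+1}}$ in $\partial X_z$ are distinct, and a line $\ell\subset X_z$ joins them. The boundary circle of the flat $\ell\times\R$ contains the ends of the factor $\R$, one of which is $\xi_i$. These ends cut it into two half circles, one containing $\xi_{i-1}$ and the other $\xi_{i+1}$. Hence the loop follows this circle through $\xi_i$, which proves the claim. By (C) we get
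\begin{equation}\label{loop}
\sum_{i\in\Z/k\Z}\varepsilon_i\varepsilon_{i+1}x_i\le(k-4)\frac\pi2 .
\end{equation}

To prove (2), place the two punctures of $p$ at the poles and the other three on the equator. The three arcs of the equator have neighborhoods bounded by curves $\alpha_1,\alpha_2,\alpha_3$, whose types are the neighbors of $p$. Let $\beta_i$ bound a neighborhood of the union of the arcs $i$ and $i+1$. The $\beta_i$ are three distinct curves of type $p$. Apply \eqref{loop} to $(\alpha_1,\beta_1,\alpha_2,\beta_2,\alpha_3,\beta_3)$, with sign $+1$ at each $\beta_i$ and with the sign of $x(p,q)$ at the curve of type $q$. This gives $2\sum_q|x(p,q)|\le\pi$.

Up to renumbering, every $5$-cycle is $(12,34,51,23,45)$. It is realized by placing the punctures in order on the equator and taking the curves around the five arcs. The signs can be chosen so that $\varepsilon_i\varepsilon_{i+1}x_i=|x_i|$ on four given edges. So (3) follows from \eqref{loop}.
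\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
\emph{Suppose that (1) holds.} Below, $\{i,j,k,l\}=\{1,2,3,4\}$. The vertex $kl$ is adjacent to $i5$, $j5$ and $ij$. We set
\[
\ell_i=L_{i5},\qquad \ell_{ij}=L_{kl},\qquad \alpha_{ij}=|x(i5,kl)| .
\]
Note that $\ell_{ij}=\ell_{ji}$. By Lemma \ref{petersen}\,(1),
\begin{equation}\label{eqK1}
\ell_{ij}\le\ell_i\sin\alpha_{ij}+\ell_j\sin\alpha_{ji},\qquad
\ell_i\le M_i:=\sum_{j\ne i}\ell_{ij}\sin\alpha_{ij}.
\end{equation}
By Lemma \ref{petersen}\,(2), $\alpha_{ij}+\alpha_{ik}+\alpha_{il}\le\pi/2$. The $5$-cycle $(jl,i5,kl,j5,ik)$ contains the edge $\{ik,jl\}$, on which $x$ vanishes. Hence
\begin{equation}\label{eqK2}
(\alpha_{ij}+\alpha_{ik})+(\alpha_{ji}+\alpha_{jl})\le\pi/2 .
\end{equation}

Set $\lambda_{ij}=\lambda(\alpha_{ij};\alpha_{ik},\alpha_{il})$ and $Q_i=Q(\alpha_{ij},\alpha_{ik},\alpha_{il})$. We have $\lambda_{ij}=s_{ij}/(s_{ij}+c_{ij})$, where
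\[
s_{ij}=\sin(\alpha_{ij}+\alpha_{ik})\sin(\alpha_{ij}+\alpha_{il}),\qquad
c_{ij}=\cos(\alpha_{ij}+\alpha_{ik})\cos(\alpha_{ij}+\alpha_{il}).
\]
Inequality \eqref{eqK2}, used also with $k$ and $l$ exchanged, gives $s_{ij}\le c_{ji}$ and $s_{ji}\le c_{ij}$. Therefore $\lambda_{ij}+\lambda_{ji}\le1$. By \eqref{eqK1}, the Cauchy--Schwarz inequality and Lemma \ref{trig1},
\[
\sum_{i<j}\ell_{ij}^2\le\sum_i\ell_iM_i\le\sum_iM_i^2
\le\sum_iQ_i\sum_{j:\,\alpha_{ij}>0}\lambda_{ij}\ell_{ij}^2
\le\sum_{i<j}(\lambda_{ij}+\lambda_{ji})\ell_{ij}^2
\le\sum_{i<j}\ell_{ij}^2 .
\]
So equality holds throughout. Since all $\ell_{ij}$ and $M_i$ are positive, we get $Q_i=1$, $\lambda_{ij}+\lambda_{ji}=1$, and $\lambda_{ij}=0$ whenever $\alpha_{ij}=0$.

By the last condition, it is impossible that exactly one of $\alpha_{ij},\alpha_{ik},\alpha_{il}$ vanishes. Thus any two of these angles have sum less than $\pi/2$, and $\lambda_{ij}<1$. It follows that every $\lambda_{ji}$ is positive, and then that every $\alpha_{ji}$ is positive. Lemma \ref{trig1} now gives $\alpha_{ij}+\alpha_{ik}+\alpha_{il}=\pi/2$ for all $i$. Adding \eqref{eqK2} to the same inequality with $k$ and $l$ exchanged, we obtain $\alpha_{ij}+\alpha_{ji}\le0$. This is a contradiction.

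\medskip
\emph{Suppose that (2) holds.} Below, $\{i,j,k\}=\{1,2,3\}$. The vertex $jk$ is adjacent to $45$, $i4$ and $i5$. We set
\[
x_i=x(jk,45),\qquad a_i=x(jk,i4),\qquad b_i=x(jk,i5).
\]
Lemma \ref{petersen}\,(1) at $i4$ and $i5$ gives $L_{i4}=L_{jk}\sin a_i$ and $L_{i5}=L_{jk}\sin b_i$. In particular $a_i,b_i>0$. At $jk$ it then gives
\[
D_iL_{jk}=L_{45}\sin x_i,\qquad\text{where }D_i=\cos^2a_i-\sin^2b_i .
\]
Since $a_i+b_i\le\pi/2$, we have $D_i\ge0$, hence $x_i\ge0$. At $45$ we obtain
\begin{equation}\label{eqT1}
\sum_{i:\,x_i>0}\frac{\sin^2x_i}{D_i}=1 .
\end{equation}
Set $A_i=x_i+a_i$ and $B_i=x_i+b_i$. Apply Lemma \ref{petersen}\,(2) at $45$ and at $jk$, and apply Lemma \ref{petersen}\,(3) to $(45,jk,i4,j5,ik)$. This yields
\begin{equation}\label{eqT2}
x_1+x_2+x_3\le\tfrac\pi2,\qquad A_i+B_i-x_i\le\tfrac\pi2,\qquad A_i+B_j\le\tfrac\pi2\quad(i\ne j).
\end{equation}

Renumber so that $A_1+B_1$ is the largest of the $A_i+B_i$, and set $u=\max(0,A_1+B_1-\pi/2)$. Let $\theta=\max_iA_i$ if $u=0$, and $\theta=A_1-u/2$ otherwise. By \eqref{eqT2}, for $j=2,3$,
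\[
A_1\le\theta+\tfrac u2,\quad B_1\le\tfrac\pi2-\theta+\tfrac u2,\qquad
A_j\le\theta-\tfrac u2,\quad B_j\le\tfrac\pi2-\theta-\tfrac u2,
\]
and these four bounds lie in $(0,\pi/2]$. Exchanging the punctures $4$ and $5$ turns them into the same bounds with $\pi/2-\theta$ in place of $\theta$. So we may assume that $\theta\le\pi/4$.

Set $y_1=2x_1-u$ and $y_j=2x_j+u$ for $j=2,3$. By \eqref{eqT2} we have $x_1\ge u$, so $y_i\ge u$ for all $i$, and $y_1+y_2+y_3\le\pi+u$. Since $a_i>0$, the number $m=\max_iy_i$ is less than $2\theta$. It is positive by \eqref{eqT1}. The function $\cos^2a-\sin^2b=\cos(a+b)\cos(a-b)$ decreases in each variable on $[0,\pi/2]$, so the four bounds give
\[
D_i\ge\sin y_i\,\sin2\theta .
\]
Moreover, $2\sin^2x_i/\sin y_i$ equals $\varphi(y_i)+\sin u$ for $i=1$ and $\varphi(y_i)-\sin u$ for $i=2,3$. These expressions vanish when $x_i=0$. By \eqref{eqT1} and Lemma \ref{trig2},
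\[
2\sin2\theta\le\varphi(y_1)+\varphi(y_2)+\varphi(y_3)-\sin u\le2\sin m .
\]
This contradicts $m<2\theta\le\pi/2$.
\end{proof}

\section{From virtual braids to six punctures}\label{sec5}

For distinct $i,j$ let $\delta_{i,j}=w\sigma_1w^{-1}$, where $w\in\SSS_n$ sends $1$ to $i$ and $2$ to $j$. For $J\subset\{1,\dots,n\}$ let $\SS_J$ be the set of the $\delta_{i,j}$ with $i,j\in J$. We write $\SS=\SS_{\{1,\dots,n\}}$ and $K=\KB_n$. The following is due to Rabenda (see \cite{BB} or \cite[Proposition 3.1]{BP}).

\begin{prop}
The group $K$ is the Artin group on $\SS$ in which $\delta_{i,j}$ and $\delta_{k,l}$ commute for $i,j,k,l$ distinct, $\delta_{i,j}$ and $\delta_{j,k}$ satisfy the braid relation for $i,j,k$ distinct, and all other pairs have label $\infty$. The group $\SSS_n$ acts by permuting the indices.
\end{prop}

Let $K[\XX]$ be the subgroup generated by $\XX\subset\SS$. By van der Lek \cite{Le}, it is the Artin group on $\XX$, and $K[\XX]\cap K[\XX']=K[\XX\cap\XX']$. As in \cite[Lemma 3.3]{BP}, every pair $\delta,\delta'$ with label $\infty$ therefore gives a splitting
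\begin{equation}\label{split}
K=K[\SS\setminus\{\delta\}]*_{K[\SS\setminus\{\delta,\delta'\}]}K[\SS\setminus\{\delta'\}].
\end{equation}

Let $W$ be the Coxeter group of $K$, with standard parabolic subgroups $W_\XX$. We use two known facts (see Deodhar \cite{De} and Krammer \cite[Sections 2.1 and 3.1]{Kr}). First, the intersection of $W_\YY$ with a conjugate of $W_\XX$ is a parabolic subgroup of $W_\YY$. Second, if $W_\YY$ is infinite, irreducible and conjugate into $W_\XX$, then $\YY\subset\XX$.

\begin{lem}\label{cent}
Let $J$ be a cyclically ordered subset of $\{1,\dots,n\}$ with $|J|\ge2$, and let $J'$ be its complement. Let $\YY$ be the set of the $\delta_{i,j}$ such that $j$ is the successor of $i$ in $J$. If $g\in K[\YY]$ has an image of infinite order in $W$, then $Z_K(g)\subset K[\YY]\times K[\SS_{J'}]$.
\end{lem}

\begin{proof}
The group $W_\YY$ is irreducible affine of type $\tilde A_{|J|-1}$, so its proper parabolic subgroups are finite. By the two facts above, if $g$ is conjugate into $K[\XX]$, then $\YY\subset\XX$.

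Let $\delta\in\SS\setminus(\YY\cup\SS_{J'})$. One of its indices lies in $J$, so some $\delta'\in\YY$ has the same first index or the same second index as $\delta$. The pair $\delta,\delta'$ has label $\infty$. The element $g$ lies in the first factor of \eqref{split} and is not conjugate into the amalgamated subgroup. So it fixes a single vertex of the Bass--Serre tree, and $Z_K(g)\subset K[\SS\setminus\{\delta\}]$. Intersecting over all $\delta$ gives $Z_K(g)\subset K[\YY\cup\SS_{J'}]=K[\YY]\times K[\SS_{J'}]$.
\end{proof}

Let $F_{i,j}=\{\delta_{i,j}\delta_{j,i},\ \delta_{i,j}^2\}$, a subset of $\VP_n\cap\KB_n$. Its centralizer in the free group $K[\SS_{\{i,j\}}]$ is trivial. Lemma \ref{cent} with $J=\{i,j\}$ thus gives
\begin{equation}\label{centF}
Z_K(F_{i,j})=K[\SS_{\{1,\dots,n\}\setminus\{i,j\}}].
\end{equation}

For $3\le k\le n$ let $\YY_k=\{\delta_{1,2},\dots,\delta_{k-1,k},\delta_{k,1}\}$. This set is invariant under the cycle $\rho_k=(1,2,\dots,k)$, and we set $E_k=K[\YY_k]\rtimes\langle\rho_k\rangle\subset\VB_n$. Consider the sphere with punctures $0,\infty$ at the poles and $1,\dots,k$ on the equator.

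\begin{thm}[Kent--Peifer \cite{KP}, Charney--Crisp \cite{CC}]\label{annulus}
The group $E_k$ is isomorphic to the group of orientation preserving mapping classes of this sphere that fix $0$ and $\infty$. The elements of $\YY_k$ are the half twists along the arcs of the equator, and $\rho_k$ is the rotation of order $k$.
\end{thm}

From now on $n\ge4$, and we set
\[
\YY=\YY_4,\qquad E=E_4,\qquad P=\{0,1,2,3,4,\infty\},\qquad \Gamma=\PMod(\Sigma_P).
\]
The restriction of $\pi_P$ to $E$ is the action on the punctures. Hence $E\cap\VP_n=\Gamma$, while $E\cap\KB_n=K[\YY]$. The elements $\delta_{1,2}^2$ and $\delta_{3,4}^2$ are twists about disjoint curves of types $12$ and $34$.

We call a curve \emph{horizontal} if it separates $0$ from $\infty$. Recording how the four other punctures wind around the axis gives a homomorphism
\[
E\to\big(\Z^4/\Z(1,1,1,1)\big)\rtimes\SSS_4
\]
which kills the squares of the elements of $\YY$. The total winding number modulo $4$ is the projection $E\to E/K[\YY]=\Z/4\Z$. If $\gamma$ is horizontal of type $\{0\}\cup U$, then $T_\gamma$ is sent, up to sign, to the indicator vector of $U$. Therefore $T_\gamma^4$ lies in $K[\YY]$ and has an image of infinite order in $W$. If moreover $\gamma$ cuts off exactly two punctures, then $T_\gamma$ generates $E/K[\YY]$.

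For the rest of the section, $G$ is $\VP_n$ or $\KB_n$, and we suppose that $G$ acts geometrically on a proper CAT(0) space. We extend lengths and the pairing to commuting elements of $\VB_n$ by homogeneity, using powers that lie in $G$.

\begin{lem}\label{rightangle}
We have $\langle\delta_{1,2}^2,\delta_{3,4}^2\rangle=0$.
\end{lem}

\begin{proof}
Let $F$ be the union of the sets $F_{1,j}$ for $j=2$ and $5\le j\le n$. By \eqref{centF}, $Z_K(F)=K[\SS_{\{3,4\}}]$. So $H=G\cap K[\SS_{\{3,4\}}]$ has finite index in $Z_G(F)$, and is convex by Lemma \ref{convex}. It is free and non-abelian, contains $\delta_{3,4}^2$, and commutes with $\delta_{1,2}^2$. Apply Lemma \ref{orth}\,(1).
\end{proof}

\begin{lem}\label{horizontal}
If $\gamma$ is horizontal, then the centralizer of $T_\gamma$ in $G\cap E$ is convex.
\end{lem}

\begin{proof}
Let $F$ consist of $T_\gamma^4$ and of the sets $F_{5,j}$ for $6\le j\le n$. By Lemma \ref{cent} and \eqref{centF}, $Z_K(F)\subset K[\YY]$. The group $E$ commutes with each $F_{5,j}$, and $T_\gamma$ and $T_\gamma^4$ have the same centralizer in $E$, namely the stabilizer of $\gamma$. Hence
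\[
Z_G(F)\cap K\subset Z_{G\cap E}(T_\gamma)\subset Z_G(F).
\]
The first group has finite index in the last one, which is convex.
\end{proof}

\begin{lem}\label{markov}
Let $\gamma$ be a curve with three punctures on each side. Let $\alpha$ and $\beta$ be curves lying on opposite sides of $\gamma$. Then
\[
\langle T_\alpha,T_\beta\rangle\,|T_\gamma|^2=\langle T_\alpha,T_\gamma\rangle\,\langle T_\beta,T_\gamma\rangle .
\]
\end{lem}

\begin{proof}
Let $H_0$ and $H_1$ be the subgroups of $\Gamma$ supported on the two sides of $\gamma$, with $H_0$ on the side of the puncture $0$. Each is a pure braid group on three strands. Its center is $\langle T_\gamma\rangle$, with free quotient of rank two. An element of $\Gamma$ which commutes with a finite index subgroup of $H_0$ preserves every curve on that side, and so lies in $H_1$.

The side of $0$ contains a horizontal curve $\eta$ of type $\{0,i\}$. Thus $G\cap H_1$ is the centralizer of the finitely generated group $G\cap H_0$ in $Z_{G\cap\Gamma}(T_\eta)$. By Lemmas \ref{horizontal} and \ref{convex}, it is convex. Apply Lemma \ref{orth}\,(2) to $H=G\cap H_1$, with $z$ a generator of $G\cap\langle T_\gamma\rangle$ and $g\in G\cap H_0$.
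\end{proof}

\section{From six punctures to five punctures}\label{sec6}

We keep the notation of Section \ref{sec5}. Suppose first that $G=\VP_n$ acts geometrically on a proper CAT(0) space. Since $\Gamma\subset G$, the pairing of two twists depends only on their types. For each pair $ab\subset P$ we set
\[
N(ab)=\{c\in P\setminus\{a,b\}\mid\langle T_{ab},T_{abc}\rangle\ne0\}.
\]
Let $P=\{a,b,c,d,e,f\}$. Lemma \ref{markov}, applied to curves of types $abc$ and $abf$, gives
\begin{equation}\label{exch}
\begin{split}
\langle T_{ab},T_{de}\rangle\ne0
&\iff c\in N(ab)\text{ and }f\in N(de)\\
&\iff f\in N(ab)\text{ and }c\in N(de).
\end{split}
\end{equation}
We need two further remarks. Both follow from the fact that $\langle\cdot,T\rangle$ is a homomorphism on the centralizer of a twist $T$ and does not vanish on $T$.
\begin{itemize}
\item[(a)] At least one of $c\in N(ab)$, $b\in N(ac)$, $a\in N(bc)$ holds. Indeed, by the lantern relation $T_{abc}$ is a product of twists of types $ab$, $ac$, $bc$ commuting with it.
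\item[(b)] There is a pair $p$ disjoint from $ab$ with $\langle T_{ab},T_p\rangle\ne0$. Indeed, $T_{ab}$ is the full twist on the other four punctures, hence a product of six twists of such types. By \eqref{exch}, it follows that $|N(ab)|\ge2$.
\end{itemize}

\begin{lem}\label{pattern}
Let $f\in P$, and suppose that $f\notin N(p)$ for some pair $p\subset P\setminus\{f\}$. Then one of the following holds.
\begin{itemize}
\item[(1)] $f\notin N(p)$ for every pair $p\subset P\setminus\{f\}$.
\item[(2)] There is a set $U\subset P\setminus\{f\}$ with three elements such that $N(jv)=U\setminus\{j\}$ for all $j\in U$ and all $v\in P\setminus(U\cup\{f\})$.
\end{itemize}
\end{lem}

\begin{proof}
Call a pair $p\subset P\setminus\{f\}$ \emph{good} if $f\in N(p)$, and \emph{bad} otherwise. Suppose that (1) fails. The Petersen graph is connected, so there exist a bad pair $ab$ and a good pair $de$ which are disjoint. Let $c$ be the remaining puncture. For any such configuration we have:
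\begin{equation}\label{step}
N(ab)=\{d,e\},\quad\text{and the pairs $cd$ and $ce$ are bad.}
\end{equation}
Indeed, \eqref{exch} gives $c\notin N(ab)$, so $N(ab)=\{d,e\}$ by (b). If $ce$ were good, then $d\in N(ab)$ and \eqref{exch} would make $ab$ good. The same applies to $cd$.

By (a), after exchanging $a$ and $b$ if necessary, $a\in N(bc)$. Since $de$ is good, \eqref{exch} shows that $bc$ is good. Suppose that $ad$ is bad. Applying \eqref{step} to $ad$ and $bc$ gives $N(ad)=\{b,c\}$. By (b) and \eqref{exch} we get $\langle T_{ad},T_{ef}\rangle\ne0$, hence $c\in N(ef)$. Together with $d\in N(ab)$, this implies $c\in N(ab)$, a contradiction. So $ad$ is good, and likewise $ae$ is good.

Let $U=\{a,d,e\}$. All pairs in $U$ are good. Let $j\in U$ and $\{v,v'\}=\{b,c\}$. If $jv$ is bad, then \eqref{step} shows that $N(jv)=U\setminus\{j\}$ and that $kv'$ is bad for each $k\in U\setminus\{j\}$. Starting from $ab$, this reaches all six pairs $jv$.
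\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The case $n\le3$.} It suffices to treat $\VB_n$. The group $\VB_1$ is trivial and $\VB_2=\Z*\Z/2\Z$. The group $\KB_3$ is the free product of $K[\YY_3]$ and of its image under a transposition. Hence
\[
\VB_3=E_3*_{\langle\rho_3\rangle}\SSS_3 .
\]
By Theorem \ref{annulus}, $E_3$ has finite index in the stabilizer of one puncture in the mapping class group of the sphere with five punctures. This stabilizer is the quotient of $B_4$ by its center, and it is CAT(0) by Brady \cite{Br} and Lemma \ref{convex}\,(2). An amalgamated product of CAT(0) groups over a finite group is CAT(0) \cite[Chapter II.11]{BH}. So $\VB_n$ is CAT(0) for $n\le3$.

\medskip
\emph{The group $\VP_n$, $n\ge4$.} Suppose that $G=\VP_n$ acts geometrically on a proper CAT(0) space. Let $\eta$ be a horizontal curve cutting off two punctures. Collapsing the disk that it bounds to a new puncture $*$ gives a sphere with five punctures, whose pure mapping class group is $Z_\Gamma(T_\eta)/\langle T_\eta\rangle$. By Lemmas \ref{horizontal} and \ref{convex}, this group acts geometrically on a proper CAT(0) space, with pairing $\langle\cdot,\cdot\rangle_{T_\eta}$. By (B), if $g$ is orthogonal to both $h$ and $T_\eta$, then $\langle g,h\rangle_{T_\eta}=0$.

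By Lemma \ref{rightangle} and \eqref{exch}, either $0\notin N(12)$ or $\infty\notin N(34)$. So Lemma \ref{pattern} applies to some $f\in\{0,\infty\}$. Write $\{0,\infty\}=\{f,f'\}$.

In Case (1) of that lemma, take $\eta$ of type $1f'$. Let $\{c,d,e\}=\{2,3,4\}$. Since $f\notin N(de)$, the twist $T_{de}$ is orthogonal to $T_{def}=T_{1f'c}$ and, by \eqref{exch}, to $T_{1f'}$. Thus $\langle T_{de},T_{c*}\rangle_{T_\eta}=0$ for the three ways of splitting $\{2,3,4,*\}$ into two pairs. This is excluded by Theorem \ref{five}\,(1).

In Case (2), choose $i\in U\cap\{1,2,3,4\}$ and take $\eta$ of type $if$. Write $U=\{i,j,k\}$ and $P\setminus(U\cup\{f\})=\{v,v'\}$. Since $N(jv)=\{i,k\}$, the twist $T_{jv}$ is orthogonal to $T_{jvv'}=T_{kif}$ and, by \eqref{exch}, to $T_{if}$ and $T_{kv'}$. The same holds after exchanging $j$ with $k$, or $v$ with $v'$. Thus $\langle T_{jy},T_{ky'}\rangle_{T_\eta}=0$ for all distinct $y,y'\in\{v,v',*\}$. This is excluded by Theorem \ref{five}\,(2).

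So $\VP_n$ is not CAT(0). Since it has finite index in $\VB_n$, neither is $\VB_n$.

\medskip
\emph{The group $\KB_n$, $n\ge4$.} Suppose that $G=\KB_n$ acts geometrically on a proper CAT(0) space. Let $\gamma$ be a curve of type $\{0,1,2\}$ disjoint from the curves of the twists $\delta_{1,2}^2$ and $\delta_{3,4}^2$. By Lemmas \ref{rightangle} and \ref{markov}, one of these two twists is orthogonal to $T_\gamma$. The two cases are treated alike, so assume that it is $\delta_{3,4}^2$. Let $\eta$ be a curve of type $\{0,1\}$ disjoint from $\gamma$. By Lemma \ref{markov}, $\delta_{3,4}^2$ is also orthogonal to $T_\eta$. Hence $\langle\delta_{3,4}^2,T_\gamma\rangle_{T_\eta}=0$.

Since $T_\eta$ generates $E/K[\YY]=\Z/4\Z$, we have
\[
Z_{K[\YY]}(T_\eta)/\langle T_\eta^4\rangle\cong Z_E(T_\eta)/\langle T_\eta\rangle .
\]
By Lemmas \ref{horizontal} and \ref{convex}, this group acts geometrically on a proper CAT(0) space, with pairing $\langle\cdot,\cdot\rangle_{T_\eta}$. It is the group of orientation preserving mapping classes of the sphere with punctures $*,2,3,4,\infty$ that fix $*$ and $\infty$. For this action we have shown that $T_{34}$ and $T_{2*}$ are orthogonal. The group realizes every permutation of $2,3,4$, so $T_{de}$ and $T_{c*}$ are orthogonal whenever $\{c,d,e\}=\{2,3,4\}$. Restricting to the pure subgroup contradicts Theorem \ref{five}\,(1).
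\end{proof}

\end{document}
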